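\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Natural}{\mathbb N}
\newcommand{\Real}{\mathbb R}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\newnorm}[1]{\vert\!\vert\!\vert#1\vert\!\vert\!\vert}
\newcommand{\dens}{\operatorname{dens}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{A short construction of LUR norms with $C^k$-smooth approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space with a $C^k$-smooth norm and a projectional resolution of identity whose blocks have LUR norms that are limits of $C^k$-smooth norms. We give a short, self-contained proof of the theorem of H\'ajek and Proch\'azka that $X$ has an equivalent norm which is $C^1$-smooth, LUR, and a limit of $C^k$-smooth norms. The theorem applies to WCG spaces with a $C^k$-smooth norm and, with $k=\infty$, to $C([0,\alpha])$ for every ordinal $\alpha$.
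\end{abstract}

\maketitle

\section{Introduction}
If a separable Banach space has a $C^k$-smooth norm, then each of its equivalent norms can be approximated by $C^k$-smooth ones \cite{HT}. Much less is known for nonseparable spaces. The same conclusion holds for $c_0(\Gamma)$ \cite{BS}, but the question is listed as open in \cite{DHR} even for $\ell_2(\omega_1)$ and $C([0,\omega_1])$.

A related task is to combine smoothness with local uniform rotundity (LUR). Asplund averaging \cite{A} does this when the space has both an LUR norm and a norm with LUR dual, which excludes $C([0,\omega_1])$ \cite{T}. In general only first order smoothness can be expected, since a $C^2$-smooth LUR norm forces superreflexivity \cite{FWZ}. Norms which are $C^1$-smooth, LUR, and limits of $C^k$-smooth norms were found on $c_0(\Gamma)$ in \cite{PWZ}, and on separable spaces with a $C^k$-smooth norm in \cite{MPVZ}. H\'ajek and Proch\'azka \cite{HP} proved that, in a space with a $C^k$-smooth norm, such norms can be lifted from the blocks of a projectional resolution of identity to the whole space.

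The proof in \cite{HP} builds two auxiliary norms. The first relies on the approximation theorem for lattice norms on $c_0(\Gamma)$ from \cite{FHZ}. The second combines Orlicz-type seminorms on $\ell^\infty(\Gamma)$ with a three-parameter system of convex functions of two variables subject to seven conditions, and rotundity has to be followed through all of these layers. The construction was later adapted to dense subspaces in \cite{DHR}. We know of no other proof.

Here we treat smoothness and rotundity separately. We write down countably many norms $\nu_{n,m}$, not necessarily smooth, which together have the LUR property. Each is a supremum of expressions indexed by finite sets of blocks. By \emph{averaging} the remainder terms over all subsets of the index set, we arrange that deleting a small block changes the expression very little. A small penalty on the size of the index set then makes the supremum locally finite, and so it can be smoothed. The smoothing need not preserve any rotundity, because the final norm is a weighted sum over all the smooth approximants.

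The individual tools are known. The norms $\nu_{n,m}$ are variants of those of Troyanski \cite{Tr} and Zizler \cite{Z}, and Section~\ref{s:rot} follows their argument (see \cite[Section VII.1]{DGZ}). Summing smooth approximants is the strategy of \cite{PWZ} and \cite{MPVZ}, and it is used for the first auxiliary norm in \cite{HP}. Smoothing a supremum by a locally finite sum goes back to Kuiper's norm on $c_0$ \cite{BF}. Weights that enforce local finiteness appear in \cite{HH}, and a penalty on cardinality is one of the seven conditions in \cite{HP}. What we add is the observation that, once averaged, the Troyanski--Zizler norms are themselves limits of smooth norms. The proof of the main theorem quotes no result from renorming theory.

Section~\ref{s:prelim} fixes the notation and proves three standard lemmas. Section~\ref{s:main} contains the theorem, its corollaries, and the reduction of the proof to two properties of the norms $\nu_{n,m}$. These are verified in Sections~\ref{s:smooth} and~\ref{s:rot}.

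\section{Preliminaries}\label{s:prelim}
All spaces are real, and $k\in\Natural\cup\set{\infty}$ is fixed. Derivatives are Fr\'echet derivatives, and a norm is $C^k$-smooth if it is so away from the origin. We call an equivalent norm \emph{approximable} if it is a limit, uniform on bounded sets, of equivalent $C^k$-smooth norms.

For a seminorm $p$ put
\[
\Delta_p(x,y):=2p(x)^2+2p(y)^2-p(x+y)^2\ \geq\ \bigl(p(x)-p(y)\bigr)^2 .
\]
A norm $p$ is \emph{LUR} if $\Delta_p(x,x_r)\to0$ implies $p(x_r-x)\to0$. If $p^2=\sum_i c_ip_i^2$ with seminorms $p_i$ and $c_i>0$, then $\Delta_p=\sum_i c_i\Delta_{p_i}$. Therefore
\begin{equation}\label{e:split}
\Delta_p(x,x_r)\to0\quad\Longrightarrow\quad \Delta_{p_i}(x,x_r)\to0\ \text{ and }\ p_i(x_r)\to p_i(x)\ \text{ for every } i.
\end{equation}

\begin{lem}\label{l:sum}
Let $\mathcal F$ be a nonempty countable family of approximable norms on a Banach space $(X,\norm{\cdot})$. Suppose that $x_r\to x$ whenever $\Delta_\nu(x,x_r)\to0$ for all $\nu\in\mathcal F$. Then $X$ has an equivalent norm which is $C^1$-smooth, LUR and approximable.
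\end{lem}
\begin{proof}
For each $\nu\in\mathcal F$ take a sequence of equivalent $C^k$-smooth norms converging to $\nu$ uniformly on bounded sets, and list all these norms as $N_1,N_2,\dots$. Choose $c_i>0$ with $c_iN_i^2\leq2^{-i}\norm{\cdot}^2$ and define an equivalent norm by
\[
\newnorm{x}^2:=\sum_{i=1}^\infty c_iN_i(x)^2 .
\]
The square roots of the partial sums are $C^k$-smooth norms, so $\newnorm{\cdot}$ is approximable. At $x\neq0$ the derivative of $c_iN_i^2$ has norm at most $2^{1-i}\norm{x}$. Thus the series of derivatives converges locally uniformly on $X\setminus\set{0}$, and $\newnorm{\cdot}$ is $C^1$-smooth.

Let $\Delta_{\newnorm{\cdot}}(x,x_r)\to0$. Then $(x_r)$ is bounded, and $\Delta_{N_i}(x,x_r)\to0$ for all $i$ by \eqref{e:split}. Given $\nu\in\mathcal F$ and $\varepsilon>0$, boundedness yields $i$ such that $\abs{\Delta_\nu(x,x_r)-\Delta_{N_i}(x,x_r)}<\varepsilon$ for all $r$. Hence $\Delta_\nu(x,x_r)\to0$ for all $\nu\in\mathcal F$, and so $x_r\to x$.
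\end{proof}

The next lemma is the usual passage from smooth functions to smooth norms, cf.\ \cite[Lemma 5.23]{HJ}.

\begin{lem}\label{l:mink}
Let $V$ be an open convex symmetric neighborhood of $0$ in a Banach space $X$. Let $\Phi:V\to\Real$ be even, convex and $C^k$-smooth, with $\Phi(0)=0$. If $D:=\set{x\in V:\Phi(x)\leq1}$ is bounded and closed in $X$, then $D$ is the unit ball of an equivalent $C^k$-smooth norm.
\end{lem}
\begin{proof}
Being a bounded closed convex symmetric neighborhood of $0$, the set $D$ is the unit ball of an equivalent norm $N$. If $N(x)=1$, then $\Phi(x)=1$, because $\set{\Phi<1}$ is open. Conversely, if $\Phi(x)=1$, then convexity gives $\Phi'(x)x\geq1$, so $tx\notin D$ for $t>1$ and $N(x)=1$. Thus, for $y\neq0$, the number $N(y)$ is the only solution $t>0$ of $\Phi(y/t)=1$. At this solution $\frac{\partial}{\partial t}\Phi(y/t)\leq-1/t<0$, and the Implicit Function Theorem applies.
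\end{proof}

\begin{defn}
Let $\mu$ be the first ordinal of cardinality $\dens X$. A \emph{projectional resolution of identity} (PRI) on $X$ is a family $\set{P_\alpha}_{\omega\leq\alpha\leq\mu}$ of norm one projections such that $P_\mu$ is the identity, $P_\alpha P_\beta=P_{\min\set{\alpha,\beta}}$, $\dens P_\alpha X\leq\abs{\alpha}$, and $\bigcup_{\omega\leq\beta<\alpha}P_{\beta+1}X$ is dense in $P_\alpha X$ for $\alpha>\omega$. Its \emph{blocks} are the projections $Q_0:=P_\omega$ and $Q_\gamma:=P_{\gamma+1}-P_\gamma$ for $\omega\leq\gamma<\mu$. They are indexed by $\Lambda:=\set{0}\cup[\omega,\mu)$.
\end{defn}

Given operators $(Q_\gamma)_{\gamma\in\Lambda}$ and a finite set $B\subset\Lambda$, we write $S_B:=\sum_{\gamma\in B}Q_\gamma$, with $S_\emptyset=0$. We need only the following properties of a PRI. They are unaffected by passing to an equivalent norm.

\begin{lem}\label{l:PRI}
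The blocks of a PRI are uniformly bounded, and for every $x\in X$ and $\varepsilon>0$:
\begin{itemize}
\item[(P1)] the set $\set{\gamma\in\Lambda:\norm{Q_\gamma x}\geq\varepsilon}$ is finite;
\item[(P2)] $\norm{x-S_Bx}<\varepsilon$ for some finite $B\subset\Lambda$.
\end{itemize}
\end{lem}
\begin{proof}
Clearly $\norm{Q_\gamma}\leq2$. Let $\alpha>\omega$ be a limit ordinal. As $\beta\uparrow\alpha$, we have $P_\beta y\to y$ for $y$ in a dense subset of $P_\alpha X$, hence for all $y\in P_\alpha X$. Taking $y=P_\alpha x$ gives $P_\beta x\to P_\alpha x$.

By transfinite induction, each $P_\alpha x$ lies in the closure of $\set{S_Bx: B\subset\Lambda\cap[0,\alpha)\text{ finite}}$. Indeed, $P_\omega=Q_0$, the successor step follows from $P_{\alpha+1}=P_\alpha+Q_\alpha$, and the limit step follows from the convergence just proved. For $\alpha=\mu$ this is (P2).

Finally, take $B$ with $\norm{x-S_Bx}<\varepsilon/2$. The product of two distinct blocks is zero, so for $\gamma\notin B$ we have $\norm{Q_\gamma x}=\norm{Q_\gamma(x-S_Bx)}<\varepsilon$. This is (P1).
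\end{proof}

\section{Main Result}\label{s:main}
The following statement contains the main theorem of \cite{HP}, where the $Q_\gamma$ come from a PRI and the norms on the spaces $Q_\gamma X$ are also assumed to be $C^1$-smooth.

\begin{thm}\label{t:main}
Let $k\in\Natural\cup\set{\infty}$ and let $X$ be a Banach space with an equivalent $C^k$-smooth norm. Let $(Q_\gamma)_{\gamma\in\Lambda}$ be the blocks of a PRI on $X$ or, more generally, any uniformly bounded family of projections satisfying {\rm(P1)} and {\rm(P2)}. Suppose that each $Q_\gamma X$ has an equivalent LUR norm which is a limit, uniform on bounded sets, of $C^k$-smooth norms.

Then $X$ has an equivalent norm which is $C^1$-smooth, LUR, and a limit, uniform on bounded sets, of $C^k$-smooth norms.
\end{thm}

The applications given in \cite{HP} follow in the same way as there.

\begin{cor}
For every ordinal $\alpha$, the space $C([0,\alpha])$ has an equivalent $C^1$-smooth LUR norm which is a limit of $C^\infty$-smooth norms.
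\end{cor}
\begin{proof}
This space has an equivalent $C^\infty$-smooth norm \cite{T,Hay}. For $0\leq\beta\leq\alpha$ put $(P_\beta x)(t):=x(\min\set{t,\beta})$. These norm one projections satisfy $P_\beta P_\gamma=P_{\min\set{\beta,\gamma}}$, and $P_\alpha$ is the identity. By the continuity of $x$, we have $P_\beta x\to P_\lambda x$ as $\beta$ increases to a limit ordinal $\lambda$. So the proof of Lemma~\ref{l:PRI}, started at $0$ instead of $\omega$, gives (P1) and (P2) for the family consisting of $P_0$ and $P_{\beta+1}-P_\beta$, $\beta<\alpha$. These projections have rank one, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{cor}
Let $\mathcal P$ be a class of Banach spaces in which every nonseparable member $X$ has, in some equivalent norm, a PRI with all $(P_{\alpha+1}-P_\alpha)X$ in $\mathcal P$. Then every $X\in\mathcal P$ with an equivalent $C^k$-smooth norm satisfies the conclusion of Theorem~\ref{t:main}.
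\end{cor}
\begin{proof}
Every separable space with an equivalent $C^k$-smooth norm satisfies this conclusion, by \cite{MPVZ} (see also \cite[Theorem V.1.7]{DGZ}). If $X\in\mathcal P$ is nonseparable, then each $Q_\gamma X$ inherits a $C^k$-smooth norm, has smaller density than $X$, and is separable or belongs to $\mathcal P$. Apply Theorem~\ref{t:main} and induction on the density.
\end{proof}

The WCG, Va\v s\'ak and WLD spaces, and the spaces $C(K)$ with $K$ a Valdivia compact, all belong to such classes; see \cite{HMVZ}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
From now on $\norm{\cdot}$ is the $C^k$-smooth norm of $X$, and $K:=\sup_\gamma\norm{Q_\gamma}$. Let $\norm{\cdot}_\gamma$ be an approximable LUR norm on $Q_\gamma X$, scaled so that $\norm{\cdot}_\gamma\leq\norm{\cdot}$. For integers $m\geq1$, $n\geq0$ and finite sets $A\subset\Lambda$ define
\begin{equation}\label{e:def}
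p_{m,A}(x)^2:=\sum_{\gamma\in A}\norm{Q_\gamma x}_\gamma^2+\frac{1}{m\,2^{\abs{A}}}\sum_{B\subset A}\norm{x-S_Bx}^2,
\qquad
\nu_{n,m}(x):=\sup_{\abs{A}\leq n}p_{m,A}(x).
\end{equation}
Each $p_{m,A}$ is a seminorm. The purpose of the factor $2^{-\abs{A}}$ is to obtain the inequality
\begin{equation}\label{e:key}
p_{m,A}(x)\leq p_{m,A\setminus\set{\gamma}}(x)+2\norm{Q_\gamma x}\qquad(\gamma\in A).
\end{equation}
To prove it, view $p_{m,A}(x)$ as the Euclidean length of the vector with coordinates $\norm{Q_\beta x}_\beta$, $\beta\in A$, and $(m2^{\abs{A}})^{-1/2}\norm{x-S_Bx}$, $B\subset A$. Replace the coordinate $\norm{Q_\gamma x}_\gamma$ by $0$, and each $S_B$ by $S_{B\setminus\set{\gamma}}$. Every subset of $A\setminus\set{\gamma}$ now occurs twice, so the new vector has length $p_{m,A\setminus\set{\gamma}}(x)$. The squared distance between the two vectors is at most $(1+\frac1m)\norm{Q_\gamma x}^2$, and \eqref{e:key} follows.

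Since $p_{m,\emptyset}=m^{-1/2}\norm{\cdot}$, repeated use of \eqref{e:key} gives
\[
m^{-1/2}\norm{x}\leq\nu_{n,m}(x)\leq(1+2nK)\norm{x}.
\]
So each $\nu_{n,m}$ is an equivalent norm. We prove in Lemmas~\ref{l:smooth} and~\ref{l:rot}, respectively, that
\begin{itemize}
\item[a)] every $\nu_{n,m}$ is approximable;
\item[b)] if $\Delta_{\nu_{n,m}}(x,x_r)\to0$ for all $n$ and $m$, then $x_r\to x$.
\end{itemize}
The theorem then follows from Lemma~\ref{l:sum}.
\end{proof}

\section{About smoothness}\label{s:smooth}
Fix $n$ and $m$, and write $p_A:=p_{m,A}$ and $\nu:=\nu_{n,m}$. In this section $A$ ranges over the subsets of $\Lambda$ with at most $n$ elements.

\begin{lem}\label{l:one}
Each $p_A$ is a limit, uniform on bounded sets, of even convex functions which are $C^k$-smooth on all of $X$.
\end{lem}
\begin{proof}
By \eqref{e:def}, $p_A^2$ is a finite sum $\sum_i(\rho_i\circ T_i)^2$, where $T_i$ is a bounded operator from $X$ into $X$ or some $Q_\gamma X$, and $\rho_i$ is an approximable norm on that space. Fix a bounded set $M\subset X$ and $\varepsilon>0$. Choose $C^k$-smooth norms $\tilde\rho_i$ within $\varepsilon$ of $\rho_i$ on $T_i(M)$. By mollifying $\max\set{t,\varepsilon/2}$, obtain a positive nondecreasing convex $C^\infty$-smooth function $\psi$ which is constant near $0$ and satisfies $\abs{\psi(t)-t}\leq\varepsilon$ for $t\geq0$.

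The functions $v_i:=\psi\circ\tilde\rho_i\circ T_i$ are positive, even and convex. They are $C^k$-smooth everywhere, being locally constant at the points of $\ker T_i$. Hence $(\sum_iv_i^2)^{1/2}$ is even, convex and $C^k$-smooth. On $M$ it differs from $p_A$ by at most $2\varepsilon$ times the number of summands.
\end{proof}

\begin{lem}\label{l:smooth}
The norm $\nu$ is approximable.
\end{lem}
\begin{proof}
Let $0<\delta<1/2$ and put
\[
q_A:=p_A-4\delta\abs{A},\qquad q:=\sup_Aq_A,\qquad V:=\set{x\in X:q(x)<1+\delta}.
\]
The function $q$ is even, convex and Lipschitz, and $\nu-4n\delta\leq q\leq\nu$. So $V$ is a bounded open convex symmetric neighborhood of $0$. By Lemma~\ref{l:one} there are even convex $C^k$-smooth functions $h_A$ with
\[
q_A\leq h_A\leq q_A+\delta\quad\text{on }V.
\]
Take a nondecreasing convex $C^\infty$-smooth function $\phi:\Real\to[0,\infty)$ which vanishes on $(-\infty,1-\delta]$ and has $\phi(1)=2$. Define
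\[
\Phi(x):=\sum_A\phi(h_A(x)),\qquad x\in V.
\]

We claim that this sum is locally finite. Fix $x\in V$. The set $F:=\set{\gamma:\norm{Q_\gamma x}\geq\delta/4}$ is finite by (P1). Let $y\in V$ satisfy $K\norm{y-x}<\delta/4$, and suppose that $A$ contains some $\gamma\notin F$. Then $2\norm{Q_\gamma y}<\delta$, and \eqref{e:key} gives
\[
h_A(y)\leq q_A(y)+\delta\leq q_{A\setminus\set{\gamma}}(y)+2\norm{Q_\gamma y}-3\delta<(1+\delta)+\delta-3\delta=1-\delta .
\]
Thus only subsets of $F$ contribute to the sum near $x$, which proves the claim. It follows that $\Phi$ is even, convex and $C^k$-smooth on $V$.

Let $D:=\set{x\in V:\Phi(x)\leq1}$. If $\nu(x)\leq1-2\delta$, then $x\in V$ and $h_A(x)\leq1-\delta$ for all $A$, so $\Phi(x)=0$. If $x\in D$, then $q_A(x)\leq h_A(x)<1$ for all $A$. Therefore
\[
\set{\nu\leq1-2\delta}\subset D\subset\set{q\leq1}\subset\set{\nu\leq1+4n\delta}.
\]
The set $\set{q\leq1}$ is closed in $X$ and contained in $V$, where $\Phi$ is continuous. Hence $D$ is closed in $X$. By Lemma~\ref{l:mink}, it is the unit ball of a $C^k$-smooth norm $N$, and the inclusions above give
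\[
(1+4n\delta)^{-1}\nu\leq N\leq(1-2\delta)^{-1}\nu .
\]
It remains to let $\delta\to0$.
\end{proof}

\section{About rotundity}\label{s:rot}
\begin{lem}\label{l:rot}
If $\Delta_{\nu_{n,m}}(x,x_r)\to0$ for all $n$ and $m$, then $x_r\to x$.
\end{lem}
\begin{proof}
Let $\varepsilon>0$. By (P2) there is a finite set $B$ with $\norm{x-S_Bx}<\varepsilon$, and we may discard from $B$ all $\gamma$ with $Q_\gamma x=0$. Put $a_\gamma:=\norm{Q_\gamma x}_\gamma^2$ and choose $t>0$ so small that $A:=\set{\gamma\in\Lambda:a_\gamma\geq t}$ contains $B$. By (P1), $A$ is finite and there is $d\in(0,t]$ such that $a_\gamma\leq t-d$ for all $\gamma\notin A$. Let $n:=\abs{A}$.

If $\abs{E}\leq n$ and $E\neq A$, then $\abs{A\setminus E}\geq\max\set{1,\abs{E\setminus A}}$, and so
\[
\sum_{\gamma\in A}a_\gamma-\sum_{\gamma\in E}a_\gamma\geq t\abs{A\setminus E}-(t-d)\abs{E\setminus A}\geq d .
\]
For $\abs{E}\leq n$, the second term in the definition \eqref{e:def} of $p_{m,E}(x)^2$ is at most $(1+nK)^2\norm{x}^2/m$. Fix $m$ so large that this is at most $d/2$, and write $p_E:=p_{m,E}$ and $\nu:=\nu_{n,m}$. Then
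\begin{equation}\label{e:gap}
p_E(x)^2\leq p_A(x)^2-d/2\qquad\text{whenever }\abs{E}\leq n\text{ and }E\neq A.
\end{equation}

For each $r$ choose $E_r$ with $\abs{E_r}\leq n$ and $p_{E_r}(x+x_r)^2\geq\nu(x+x_r)^2-1/r$. Then
\[
\begin{split}
\Delta_\nu(x,x_r)+\frac1r&\geq2p_A(x)^2+2p_{E_r}(x_r)^2-p_{E_r}(x+x_r)^2\\
&=2\bigl(p_A(x)^2-p_{E_r}(x)^2\bigr)+\Delta_{p_{E_r}}(x,x_r).
\end{split}
\]
The left-hand side tends to $0$. Both terms in the last line are non-negative, and by \eqref{e:gap} the first is at least $d$ unless $E_r=A$. Hence $E_r=A$ for large $r$, and $\Delta_{p_A}(x,x_r)\to0$.

Now apply \eqref{e:split} to the summands of $p_A^2$. For $\gamma\in A$ we get $Q_\gamma x_r\to Q_\gamma x$, because $\norm{\cdot}_\gamma$ is an equivalent LUR norm on $Q_\gamma X$. Since $B\subset A$, this gives $S_Bx_r\to S_Bx$, and the summand indexed by $B$ gives $\norm{x_r-S_Bx_r}\to\norm{x-S_Bx}$. Consequently
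\[
\limsup_r\norm{x_r-x}\leq\lim_r\bigl(\norm{x_r-S_Bx_r}+\norm{S_Bx_r-S_Bx}+\norm{S_Bx-x}\bigr)<2\varepsilon .
\]
As $\varepsilon$ was arbitrary, $x_r\to x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} E. Asplund, \textit{Averaged norms}, Israel J. Math. 5 (1967), 227--233.

\bibitem{BS} V. Bible and R. J. Smith, \textit{Smooth and polyhedral approximation in Banach spaces}, arXiv:1509.00369.

\bibitem{BF} R. Bonic and J. Frampton, \textit{Smooth functions on Banach manifolds}, J. Math. Mech. 15 (1966), 877--898.

\bibitem{DHR} S. Dantas, P. H\'ajek and T. Russo, \textit{Smooth and polyhedral norms via fundamental biorthogonal systems}, arXiv:2201.03379.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \textit{Smoothness and renormings in Banach spaces}, Pitman Monographs and Surveys 64, Longman (1993).

\bibitem{FHZ} M. Fabian, P. H\'ajek and V. Zizler, \textit{A note on lattice renormings}, Comment. Math. Univ. Carolinae 38 (1997), 263--272.

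\bibitem{FWZ} M. Fabian, J. H. M. Whitfield and V. Zizler, \textit{Norms with locally Lipschitzian derivatives}, Israel J. Math. 44 (1983), 262--276.

\bibitem{HH} P. H\'ajek and R. Haydon, \textit{Smooth norms and approximation in Banach spaces of the type $C(K)$}, Q. J. Math. 58 (2007), 221--228.

\bibitem{HJ} P. H\'ajek and M. Johanis, \textit{Smooth analysis in Banach spaces}, De Gruyter (2014).

\bibitem{HMVZ} P. H\'ajek, V. Montesinos, J. Vanderwerff and V. Zizler, \textit{Biorthogonal systems in Banach spaces}, CMS Books in Mathematics, Springer (2007).

\bibitem{HP} P. H\'ajek and A. Proch\'azka, \textit{$C^k$-smooth approximations of LUR norms}, Trans. Amer. Math. Soc. 366 (2014), 1973--1992; arXiv:0901.3623. Descriptions of the proof refer to the arXiv version.

\bibitem{HT} P. H\'ajek and J. Talponen, \textit{Smooth approximations of norms in separable Banach spaces}, arXiv:1105.6046.

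\bibitem{Hay} R. Haydon, \textit{Smooth functions and partitions of unity on certain Banach spaces}, Q. J. Math. 47 (1996), 455--468.

\bibitem{MPVZ} D. McLaughlin, R. Poliquin, J. Vanderwerff and V. Zizler, \textit{Second-order G\^ateaux differentiable bump functions and approximations in Banach spaces}, Canad. J. Math. 45 (1993), 612--625.

\bibitem{PWZ} J. Pechanec, J. H. M. Whitfield and V. Zizler, \textit{Norms locally dependent on finitely many coordinates}, An. Acad. Brasil. Ci\^enc. 53 (1981), 415--417.

\bibitem{T} M. Talagrand, \textit{Renormages de quelques $\mathcal C(K)$}, Israel J. Math. 54 (1986), 327--334.

\bibitem{Tr} S. Troyanski, \textit{On locally uniformly convex and differentiable norms in certain non-separable Banach spaces}, Studia Math. 37 (1971), 173--180.

\bibitem{Z} V. Zizler, \textit{Locally uniformly rotund renorming and decompositions of Banach spaces}, Bull. Austral. Math. Soc. 29 (1984), 259--265.

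\end{thebibliography}
\end{document}
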